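\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Quantum reflection groups without partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Banica-Vergnioux fusion rules for the quantum reflection groups $H_n^{s+}$, for all $n\geq 4$ and $1\leq s\leq\infty$. The irreducible representations are realized on explicit spaces of functions, and their tensor products are decomposed by explicit maps. Only Peter-Weyl theory and linear algebra are used.
\end{abstract}

\maketitle

\section*{Introduction}

The compact quantum groups of Woronowicz \cite{wo1} have a Peter-Weyl theory, so the first task for any example is to list the irreducible representations and to decompose their tensor products. For Wang's quantum permutation group $S_n^+$ \cite{wan} this was done by Banica \cite{ba2}, who found the fusion rules of $SO_3$.

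The quantum reflection groups $H_n^{s+}$, introduced in \cite{bbcc}, form a series starting with $H_n^{1+}=S_n^+$. Banica and Vergnioux proved in \cite{bv} that for $n\geq 4$ their irreducible representations correspond to the words over $\mathbb Z_s$, and multiply according to:
$$r_x\otimes r_y=\sum_{x=vz,\,y=\bar zw}r_{vw}+r_{v\cdot w}$$

The notation is explained in section 4. This result has been approached in several ways:
\begin{enumerate}
\item In \cite{bv} the intertwiners are described by colored noncrossing partitions, using Tannakian duality \cite{wo2} and \cite{bbcc}. The linear independence of the associated maps turns multiplicities into numbers of partitions. These numbers are then recovered in an abstract ring, which is identified with the fusion ring by positivity and induction.

\item Lemeux \cite{lem} extended this method from $\mathbb Z_s$ to all discrete groups. More general free wreath products were treated in \cite{lt}, \cite{fp}, using decorated partitions and monoidal equivalence.

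\item Freslon and Weber \cite{fw} built the representations directly, out of projective partitions. See \cite{fr1} for arbitrary sets of colors, and \cite{fr2} for a textbook account of the method.
\end{enumerate}

All these proofs need the description of the intertwiner spaces by partitions, and the linear independence theorem. The proof given here needs neither. It also involves no counting, no abstract fusion ring, and no prior knowledge of $S_n^+$.

To a word $x=i_1\ldots i_k$ we attach the space $H_x$ of functions $f(a_1,\ldots,a_k)$, with $1\leq a_p\leq n$, which vanish when two consecutive variables agree, and whose sum over $a_p$ vanishes when $i_p=0$. There are then two things to do:
\begin{enumerate}
\item We show that $H_x$ is irreducible. For this we extend the projection onto any line of $H_x$ to a linear form on the Hopf algebra.

\item We decompose $H_x\otimes H_y$. Contracting the middle variables embeds it into the expected direct sum. No summand is missed, because a certain scalar product, built from the three pairings of $\{1,2,3,4\}$, equals $\pm1$.
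\end{enumerate}

Several ingredients have a history. The spaces $H_x$ are analogues of the highest weight spaces for $O_n^+$ \cite{ba1}, and the closest earlier construction is that of \cite{fw}, applied to the identity partition. The identities in Lemma 2.3 are the usual Frobenius algebra relations, as in \cite{ba2}, and we use them as one does for highest weight modules. Lemma 3.1 is the formal observation with which Tannakian reconstruction begins, see \cite{wo2}, \cite{mal}. The maps in section 4 are modeled on the three-vertices of \cite{kl}, and alternating tensors were used for studying these, for $O_n^+$, by Brannan and Collins \cite{bc}. The contribution of this paper lies in the two arguments above, which make the rest of the machinery unnecessary.

Sections 1-2 set up the algebra and the spaces $H_x$. Irreducibility is proved in section 3 and the fusion rules in section 4. Section 5 records two by-products.

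\section{Quantum reflection groups}

We fix $n\geq 1$ and $s\in\{1,2,\ldots,\infty\}$, with $\mathbb Z_\infty=\mathbb Z$. The indices $a,b,c$ run from $1$ to $n$, and $i,j,k$ stand for elements of $\mathbb Z_s$ when used as letters.

\begin{definition}
$A_h^s(n)$ is the universal unital $C^*$-algebra on normal generators $u_{ab}$ such that $u=(u_{ab})$ and $u^t$ are unitary, each $p_{ab}=u_{ab}u_{ab}^*$ is a projection, and, if $s<\infty$, $u_{ab}^s=p_{ab}$. Its comultiplication is $\Delta(u_{ab})=\sum_cu_{ac}\otimes u_{cb}$.
\end{definition}

The representations of $H_n^{s+}$ are by definition the corepresentations of this algebra. We take all of them to be finite dimensional and unitary, and $T\in Hom(v,w)$ means $Tv=wT$.

Apart from Schur's lemma and Frobenius reciprocity, the only result that we quote is the following form of Peter-Weyl theory. See \cite{wo1}, \cite{dk}, or Chapter 1 of \cite{nt}, in particular Theorem 1.6.7.

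\begin{theorem}
Let $\mathcal A$ be a Hopf $*$-algebra generated, as an algebra, by the entries of a family of unitary corepresentations. Then $\mathcal A$ embeds into its enveloping $C^*$-algebra $A$, which is the algebra of a compact quantum group. Every corepresentation of $A$ is a direct sum of irreducible ones, and every irreducible one occurs in a tensor product of members of the family.
\end{theorem}

We apply this to a presentation which goes back to Bichon \cite{bic}. Let $\mathcal A$ be the unital algebra with generators $u_{ab}^i$, $i\in\mathbb Z_s$, and relations:
\begin{equation}
\begin{gathered}
u_{ab}^iu_{ac}^j=\delta_{bc}u_{ab}^{i+j},\qquad u_{ab}^iu_{cb}^j=\delta_{ac}u_{ab}^{i+j}\\
\sum_au_{ab}^0=1,\qquad\sum_bu_{ab}^0=1
\end{gathered}\tag{R}
\end{equation}

\begin{proposition}
$\mathcal A$ is a Hopf $*$-algebra, the matrices $u_i=(u_{ab}^i)$ are unitary corepresentations, and the enveloping $C^*$-algebra is $A_h^s(n)$, with $u=u_1$.
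\end{proposition}

\begin{proof}
The relations (R) are preserved by the following maps, the first two extended multiplicatively and the last two antimultiplicatively:
$$\Delta(u_{ab}^i)=\sum_cu_{ac}^i\otimes u_{cb}^i,\quad\varepsilon(u_{ab}^i)=\delta_{ab},\quad S(u_{ab}^i)=u_{ba}^{-i},\quad(u_{ab}^i)^*=u_{ab}^{-i}$$

Also, (R) gives $\sum_bu_{ab}^iu_{cb}^{-i}=\delta_{ac}$ and $\sum_au_{ab}^{-i}u_{ac}^i=\delta_{bc}$. These equalities express both the unitarity of $u_i$ and the antipode axiom. Since $u_1^t=u_{-1}^*$, the elements $u_{ab}^1$ satisfy the conditions of Definition 1.1, with $p_{ab}=u_{ab}^0$.

Conversely, in $A=A_h^s(n)$ the diagonal entries of $uu^*=u^*u=1$ show that the projections $p_{ab}$ in any row or column add up to $1$. They are therefore mutually orthogonal. Being a normal partial isometry, $u_{ab}$ is a unitary of the corner $p_{ab}Ap_{ab}$, of order dividing $s$ if $s<\infty$. Its powers in this corner are thus indexed by $\mathbb Z_s$, and they satisfy (R) and $(u_{ab}^i)^*=u_{ab}^{-i}$. The two resulting morphisms between $A$ and the enveloping algebra of $\mathcal A$ are mutually inverse on generators.
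\end{proof}

\section{Contractions}

Let $F$ be the set of words over $\mathbb Z_s$, the empty word $\emptyset$ included. For $x=i_1\ldots i_k$, of length $|x|=k$, we set:
$$u_x=u_{i_1}\otimes\ldots\otimes u_{i_k}$$

This corepresentation acts on a copy $V_x$ of $(\mathbb C^n)^{\otimes k}$, whose elements we view as functions $f(a_1,\ldots,a_k)$. In particular $u_\emptyset=1$ and $V_\emptyset=\mathbb C$.

Consider the linear maps given on the standard basis by $m(e_a\otimes e_b)=\delta_{ab}e_a$ and $\sigma(e_a)=1$. On functions, $m$ restricts to the diagonal and $\sigma$ sums over the variable. The four relations (R) are exactly the entries of the four matrix equations:
\begin{equation}
\begin{gathered}
m(u_i\otimes u_j)=u_{i+j}m,\qquad m^*u_{i+j}=(u_i\otimes u_j)m^*\\
\sigma u_0=\sigma,\qquad\sigma^*=u_0\sigma^*
\end{gathered}\tag{R$'$}
\end{equation}

\begin{definition}
A contraction is a map of one of the following two kinds, where $v,w\in F$:
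\begin{enumerate}
\item $1\otimes m\otimes 1:V_{vijw}\to V_{v(i+j)w}$, which merges two adjacent letters.

\item $1\otimes\sigma\otimes 1:V_{v0w}\to V_{vw}$, which deletes a letter $0$.
\end{enumerate}
\end{definition}

By (R$'$) the contractions are intertwiners, so their kernels are invariant subspaces.

\begin{definition}
$H_x\subset V_x$ is the common kernel of the contractions defined on $V_x$, and $r_x$ is the restriction of $u_x$ to $H_x$.
\end{definition}

This is the space of functions described in the introduction. For instance $r_\emptyset=1$, and for a one-letter word we have $r_i=u_i$ if $i\neq0$, while $H_0=\ker\sigma$. Thus:
$$u_i=r_i+\delta_{i0}1$$

The next lemma moves a contraction past the adjoint of another one.

\begin{lemma}
Let $C:V_x\to V_y$ and $D:V_x\to V_z$ be contractions. Then one of the following holds:
\begin{enumerate}
\item $y=z$, and $DC^*$ is a scalar.

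\item $DC^*=C_1^*D_1$, for some contractions $D_1:V_y\to V_t$ and $C_1:V_z\to V_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C,D$ act on disjoint sets of tensor factors then (2) holds, with $t$ obtained from $x$ by performing both operations. Otherwise we may ignore the letters not involved, and three cases remain.

If $C=D$ then (1) holds, because $mm^*=1$ and $\sigma\sigma^*=n$.

Suppose that one map deletes a $0$, which the other merges with a neighbor $i$. Both produce the letter $i$, and (1) follows from $(\sigma\otimes1)m^*=(1\otimes\sigma)m^*=1$, or from the adjoint equalities.

Finally, suppose that $C,D$ are the two merges of a word $ijk$. Then (2) holds with $t$ the letter $i+j+k$, because $(1\otimes m)(m^*\otimes1)$, $(m\otimes 1)(1\otimes m^*)$ and $m^*m$ all send $e_a\otimes e_b$ to $\delta_{ab}e_a\otimes e_a$.
\end{proof}

\section{Irreducibility}

An intertwiner commutes with the matrices obtained by applying a linear form to the entries of the corepresentations. We will get irreducibility by producing enough linear forms, and this is where the universality of $\mathcal A$ enters.

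\begin{lemma}
Let $Q_y\in End(V_y)$, $y\in F$, be self-adjoint operators such that $CQ_y=Q_zC$ for every contraction $C:V_y\to V_z$. Then there is a linear form $\varphi:\mathcal A\to\mathbb C$ which, applied entrywise, gives $\varphi(u_y)=Q_y$ for all $y$.
\end{lemma}

\begin{proof}
We work first in the free algebra on the symbols $u_{ab}^i$. The entries of the matrices $u_y$ are the monomials, each appearing once, so $\varphi(u_y)=Q_y$ defines a linear form there.

Each equation in (R$'$) has the form $\tau u_p=u_q\tau$, for some words $p,q$. The ideal of relations is therefore spanned by the entries of the matrices
$$u_v\otimes(\tau u_p-u_q\tau)\otimes u_w=Tu_{vpw}-u_{vqw}T$$
where $v,w\in F$, and $T=1\otimes\tau\otimes1$ is a contraction or the adjoint of one. Applying $\varphi$ gives $TQ_{vpw}-Q_{vqw}T$, which is $0$ by the hypothesis or by its adjoint. So $\varphi$ passes to the quotient $\mathcal A$.
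\end{proof}

\begin{theorem}
Those $r_x$ which are nonzero are irreducible and pairwise inequivalent.
\end{theorem}

\begin{proof}
Fix $x\in F$ and $\xi\in H_x$. For $y\in F$, let $K_y\subset V_y$ be spanned by the vectors $C_1^*\ldots C_l^*\xi$, taken over all chains of $l\geq0$ contractions leading from $V_y$ to $V_x$. Contractions shorten words, so:
$$K_x=\mathbb C\xi,\qquad K_y=0\ \text{ if }y\neq x\text{ and }|y|\leq|x|$$

{\bf Step 1.} Let $D:V_y\to V_z$ be a contraction. By construction $D^*K_z\subset K_y$. We show that $DK_y\subset K_z$, by induction on $|y|$.

If $|y|\leq|x|$ then $DK_y=0$, since $\xi\in H_x$. Otherwise $K_y$ is spanned by vectors $C^*\eta$, with $C:V_y\to V_{y'}$ a contraction and $\eta\in K_{y'}$. By Lemma 2.3, either $y'=z$ and $DC^*\eta$ is a multiple of $\eta$, or $DC^*\eta=C_1^*D_1\eta$, where $D_1\eta\in K_t$ by induction. In both cases $DC^*\eta\in K_z$.

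{\bf Step 2.} Let $Q_y$ be the orthogonal projection onto $K_y$. The two inclusions in Step 1 give $DQ_y=Q_zDQ_y=Q_zD$, so Lemma 3.1 provides a linear form $\varphi$.

Now let $T\in Hom(u_x,u_y)$. Since $\mathcal A$ embeds into $A_h^s(n)$, the equality $Tu_x=u_yT$ holds over $\mathcal A$. Applying $\varphi$ we get $TQ_x=Q_yT$, and hence:
$$T\xi\in K_y$$

{\bf Step 3.} Any intertwiner $T:r_x\to r_y$ extends to an element of $Hom(u_x,u_y)$, by $0$ on $H_x^\perp$, and Step 2 applies to each $\xi\in H_x$. If $y=x$, every vector of $H_x$ is an eigenvector of $T$, so $T$ is a scalar. If $y\neq x$ and $|y|\leq|x|$, we get $T=0$. The case $|y|>|x|$ follows by taking adjoints.
\end{proof}

\section{The main result}

From now on $n\geq4$. We use this hypothesis only through the following three pairs of vectors in $\mathbb C^n$, one for each pairing of $\{1,2,3,4\}$:
$$\begin{matrix}
\xi_1=e_1-e_2,&\quad&\eta_1=e_3-e_4\\
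\xi_2=e_1-e_3,&&\eta_2=e_2-e_4\\
\xi_3=e_1-e_4,&&\eta_3=e_2-e_3
\end{matrix}$$

An alternating tensor of type $p\in\{1,2,3\}$ is a tensor product whose factors are alternately $\xi_p$ and $\eta_p$, starting with either one. The empty product is $1\in\mathbb C$.

\begin{lemma}
These vectors have the following properties:
\begin{enumerate}
\item Every alternating tensor of length $|x|$ lies in $H_x$. In particular $H_x\neq0$.

\item Two vectors from different pairs have scalar product $\pm1$.

\item $\sum_a\xi_1(a)\xi_2(a)\xi_3(a)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All six vectors are killed by $\sigma$, and $\xi_p,\eta_p$ have disjoint supports, which gives (1). In (2) and in (3) the supports have exactly one common point.
\end{proof}

We now recall from \cite{bv} the operations on words. The conjugate of $x=i_1\ldots i_k$ is $\bar x=(-i_k)\ldots(-i_1)$. For nonempty words $v=v'i$ and $w=jw'$ we set $v\cdot w=v'(i+j)w'$. If $v$ or $w$ is empty, the term $r_{v\cdot w}$ is omitted.

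\begin{theorem}
Let $n\geq4$ and $1\leq s\leq\infty$. Every irreducible corepresentation of $A_h^s(n)$ is equivalent to exactly one $r_x$, $x\in F$, and all the $r_x$ are irreducible. Up to equivalence we have $r_i=u_i-\delta_{i0}1$ for $i\in\mathbb Z_s$, $\bar r_x=r_{\bar x}$, and:
$$r_x\otimes r_y=\sum_{x=vz,\,y=\bar zw}r_{vw}+r_{v\cdot w}$$
\end{theorem}

\begin{proof}
By Theorem 3.2 and Lemma 4.1 (1), the $r_x$ are irreducible and pairwise inequivalent. The formula for $r_i$ was noted in section 2. We fix $x,y$ and turn to the tensor product.

{\bf Step 1.} Let $t_0=xy,t_1,\ldots,t_L$ be the words on the right-hand side, listed by decreasing length. They are obtained by contracting repeatedly at the junction of $x$ and $y$. From $vw$, with $v=v'i$ and $w=jw'$, we merge $i,j$ and get $v\cdot w$. If $i+j=0$ we then delete this letter and get $v'w'$, and so on. The process stops at $vw$ when $v$ or $w$ is empty, or at $v\cdot w$ when $i+j\neq0$.

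Let $C_l:V_{t_{l-1}}\to V_{t_l}$ be these contractions, and put $T_l=C_l\ldots C_1$, with $T_0=1$. Write the elements of $V_x\otimes V_y$ as functions $f(\,\cdot\,;\,\cdot\,)$ of two groups of variables. Then:
\begin{align*}
(T_lf)(\alpha,\beta)&=\sum_\gamma f(\alpha,\gamma\,;\gamma^{op},\beta)&&\text{if }t_l=vw\\
(T_lf)(\alpha,a,\beta)&=\sum_\gamma f(\alpha,a,\gamma\,;\gamma^{op},a,\beta)&&\text{if }t_l=v\cdot w
\end{align*}

Here $\gamma$ runs over the multi-indices of length $|z|$, and $\gamma^{op}$ is $\gamma$ read backwards. The multi-indices $\alpha,\beta$ have lengths $|v|,|w|$ in the first line, and $|v|-1,|w|-1$ in the second.

The orthogonal projection $P_l$ of $V_{t_l}$ onto $H_{t_l}$ is an intertwiner, and hence so is:
$$\Phi:H_x\otimes H_y\to\bigoplus_{l=0}^LH_{t_l},\qquad\Phi(f)=(P_lT_lf)_l$$

{\bf Step 2.} The map $\Phi$ is injective. Indeed, a function $f\in H_x\otimes H_y$ satisfies the conditions defining $H_x$ in its first group of variables, and those defining $H_y$ in the second. By the above formulae, $T_lf$ inherits all the conditions defining $H_{t_l}$, except possibly one at the junction. This is the vanishing when the last entry of $\alpha$ equals the first entry of $\beta$ in the first line, and the vanishing of the sum over $a$ in the second.

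This last condition is present only for $l<L$, and it reads $T_{l+1}f=0$. So if $f\neq0$, and $l$ is the largest index with $T_lf\neq0$, then $T_lf\in H_{t_l}$. It follows that $P_lT_lf=T_lf\neq0$.

{\bf Step 3.} Each component of $\Phi$ is nonzero. To see this, take alternating tensors $f\in H_x$, $g\in H_y$, $h\in H_{t_l}$, of types $1,2,3$ respectively. If $t_l=v\cdot w$, choose them so that their factors carrying the variable $a$ are $\xi_1,\xi_2,\xi_3$. We have:
$$\langle P_lT_l(f\otimes g),h\rangle=\langle T_l(f\otimes g),h\rangle$$

The right-hand side is a product of sums, one for each variable. An entry of $\alpha$ pairs a factor of $f$ with a factor of $h$, an entry of $\beta$ pairs $g$ with $h$, and an entry of $\gamma$ pairs $f$ with $g$. Each of these sums is $\pm1$ by Lemma 4.1 (2). The variable $a$, if present, contributes $1$ by Lemma 4.1 (3). The product is therefore $\pm1$.

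{\bf Step 4.} By Step 3 and Schur's lemma, each $r_{t_l}$ occurs in $r_x\otimes r_y$. The words $t_l$ have different lengths, so these irreducibles are pairwise inequivalent, and their direct sum occurs in $r_x\otimes r_y$ as well. By Step 2 there is no room for anything else, and the fusion rule follows.

Taking $y=\bar x$ and $z=x$ we find $r_\emptyset=1$ in $r_x\otimes r_{\bar x}$, so $\bar r_x=r_{\bar x}$ by Frobenius reciprocity. Finally, the fusion rule and $u_i=r_i+\delta_{i0}1$ show that every $u_x$ is a direct sum of corepresentations $r_t$. By Theorem 1.2 there are no other irreducibles.
\end{proof}

The case $s=1$ was not used as an input, so we also obtain the theorem of \cite{ba2} on $S_n^+$.

\begin{corollary}
For $n\geq4$ the irreducible representations of $S_n^+$ are indexed by $k\in\mathbb N$, and $r_k\otimes r_l=r_{k+l}+r_{k+l-1}+\ldots+r_{|k-l|}$.
\end{corollary}

\begin{proof}
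A word over $\mathbb Z_1$ is determined by its length. All letters are $0$, so the process in Step 1 continues until the shorter word is used up.
\end{proof}

\section{Concluding remarks}

The commutativity of $\mathbb Z_s$ played no role. If we replace it in (R) by any discrete group $\Gamma$, reading $ij$, $i^{-1}$, $e$ for $i+j$, $-i$, $0$, we obtain the algebra of the free wreath product $\widehat\Gamma\wr_*S_n^+$ of \cite{bic}. Sections 2-4 apply unchanged, and give the fusion rules found by Lemeux \cite{lem}.

The argument also shows what happens for $n\leq3$, where the linear independence theorem fails. Theorem 3.2 and Steps 1-2 of the last proof hold for every $n$, and they imply that each $u_x$ is a direct sum of corepresentations $r_t$. So for every $n$ the irreducible representations of $H_n^{s+}$ are exactly the nonzero $r_x$, and $r_x\otimes r_y$ embeds into the sum in Theorem 4.2. The fourth point is needed only to ensure that no term is lost.

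\begin{thebibliography}{99}

\bibitem{ba1}T. Banica, Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$, {\em C. R. Acad. Sci. Paris} {\bf 322} (1996), 241--244.

\bibitem{ba2}T. Banica, Symmetries of a generic coaction, {\em Math. Ann.} {\bf 314} (1999), 763--780.

\bibitem{bbcc}T. Banica, S.T. Belinschi, M. Capitaine and B. Collins, Free Bessel laws, {\em Canad. J. Math.} {\bf 63} (2011), 3--37.

\bibitem{bv}T. Banica and R. Vergnioux, Fusion rules for quantum reflection groups, {\em J. Noncommut. Geom.} {\bf 3} (2009), 327--359.

\bibitem{bic}J. Bichon, Free wreath product by the quantum permutation group, {\em Algebr. Represent. Theory} {\bf 7} (2004), 343--362.

\bibitem{bc}M. Brannan and B. Collins, Highly entangled, non-random subspaces of tensor products from quantum groups, {\em Comm. Math. Phys.} {\bf 358} (2018), 1007--1025.

\bibitem{dk}M.S. Dijkhuizen and T.H. Koornwinder, CQG algebras: a direct algebraic approach to compact quantum groups, {\em Lett. Math. Phys.} {\bf 32} (1994), 315--330.

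\bibitem{fp}P. Fima and L. Pittau, The free wreath product of a compact quantum group by a quantum automorphism group, {\em J. Funct. Anal.} {\bf 271} (2016), 1996--2043.

\bibitem{fr1}A. Freslon, On the partition approach to Schur-Weyl duality and free quantum groups, {\em Transform. Groups} {\bf 22} (2017), 707--751.

\bibitem{fr2}A. Freslon, {\em Compact matrix quantum groups and their combinatorics}, Cambridge Univ. Press (2023).

\bibitem{fw}A. Freslon and M. Weber, On the representation theory of partition (easy) quantum groups, {\em J. Reine Angew. Math.} {\bf 720} (2016), 155--197.

\bibitem{kl}L.H. Kauffman and S.L. Lins, {\em Temperley-Lieb recoupling theory and invariants of $3$-manifolds}, Princeton Univ. Press (1994).

\bibitem{lem}F. Lemeux, The fusion rules of some free wreath product quantum groups and applications, {\em J. Funct. Anal.} {\bf 267} (2014), 2507--2550.

\bibitem{lt}F. Lemeux and P. Tarrago, Free wreath product quantum groups: the monoidal category, approximation properties and free probability, {\em J. Funct. Anal.} {\bf 270} (2016), 3828--3883.

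\bibitem{mal}S. Malacarne, Woronowicz Tannaka-Krein duality and free orthogonal quantum groups, {\em Math. Scand.} {\bf 122} (2018), 151--160.

\bibitem{nt}S. Neshveyev and L. Tuset, {\em Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es {\bf 20}, Soc. Math. France (2013).

\bibitem{wan}S. Wang, Quantum symmetry groups of finite spaces, {\em Comm. Math. Phys.} {\bf 195} (1998), 195--211.

\bibitem{wo1}S.L. Woronowicz, Compact matrix pseudogroups, {\em Comm. Math. Phys.} {\bf 111} (1987), 613--665.

\bibitem{wo2}S.L. Woronowicz, Tannaka-Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, {\em Invent. Math.} {\bf 93} (1988), 35--76.

\end{thebibliography}

\end{document}
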